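\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prs}{\langle\;,\;\rangle}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\Ri}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{exem}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{On Einstein Lorentzian nilpotent Lie groups with nondegenerate center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study left invariant Einstein Lorentzian metrics on nilpotent Lie groups with nondegenerate center, in every dimension and every step. We prove a theorem of Bochner type: there is an absolute constant $C$ such that, once a Euclidean factor is removed, the Lie algebra has at most $C$ generators if the scalar curvature is nonnegative, and a center of dimension at most $C$ if the scalar curvature is nonpositive. In particular, when the scalar curvature is nonnegative, the dimension is bounded in terms of the step. We show that the sign conditions are necessary. Every nilpotent Lie algebra embeds in an Einstein Lorentzian nilpotent Lie algebra with positive scalar curvature and four generators. Negative scalar curvature occurs in every dimension $n\geq13$, in families whose number of parameters grows like $n^3$. We also give Ricci-flat examples with nondegenerate center and arbitrarily large step.
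\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

The Einstein equation $\Ri=\la\Id$ has no left invariant Riemannian solution on a non abelian nilpotent Lie group (see \cite{milnor}), but it has Lorentzian solutions. The 2-step case was settled in \cite{guediri}. Conti and Rossi \cite{CR1} found the first nilpotent examples with $\la\neq0$, among them a Lorentzian one of dimension 8 with $\la>0$, and in \cite{CR2} they gave a systematic construction in arbitrary signature. Boucetta and Tibssirte \cite{BT1} proved that an Einstein Lorentzian nilpotent Lie algebra with degenerate center is Ricci-flat and is a double extension of an abelian Euclidean Lie algebra. This was extended to completely solvable unimodular Lie algebras in \cite{T}. The case of a nondegenerate center, which contains all the solutions with $\la\neq0$, was left open in \cite{BT1}. It was taken up for 3-step Lie algebras in \cite{BT2}, where it is shown that $\la\geq0$, and that the dimension is 6 or 7 when the center is a line.

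In this paper, we treat the case of a nondegenerate center with no assumption on the dimension or the step. Let $\G$ be a non abelian Einstein Lorentzian nilpotent Lie algebra whose center $Z(\G)$ is nondegenerate. The subspace $Z(\G)\cap[\G,\G]^\perp$ is a Euclidean abelian direct factor, and it vanishes if $\la\neq0$. We call $\G$ \emph{reduced} when this factor is trivial. The number of generators of $\G$ is $\dim\G/[\G,\G]$. Our results are the following.
\begin{enumerate}
\item There is an absolute constant $C$ with this property: a reduced $\G$ has at most $C$ generators if $\la\geq0$, and satisfies $\dim Z(\G)\leq C$ if $\la\leq0$ (Theorem \ref{main}).
\item If $\G$ is reduced and $s$-step nilpotent with $\la\geq0$, then $\dim\G$ is bounded in terms of $s$ (Corollary \ref{step}). Thus the bound on the dimension found in \cite{BT2} is a case of a general phenomenon.
\item Every nilpotent Lie algebra is a subalgebra of some $\G$ with $\la>0$ and four generators. The dimension of the center is unbounded when $\la>0$ (Theorem \ref{positive}).
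\item The case $\la<0$ occurs in every dimension $n\geq13$, and the number of generators is unbounded (Theorem \ref{negative}). So the inequality $\la\geq0$ of \cite{BT2} fails in higher step. We know of no earlier Lorentzian nilpotent example with $\la<0$.
\item There are reduced Ricci-flat $\G$ of arbitrarily large step (Theorem \ref{flat}).
\end{enumerate}
The first result is a Lorentzian counterpart of the two theorems of Bochner \cite{bochner}. On a compact Riemannian manifold, harmonic 1-forms are parallel if $\ric\geq0$, and Killing fields are parallel if $\ric\leq0$. On a compact quotient of a nilpotent Lie group, $[\G,\G]^\perp$ represents the first cohomology \cite{nomizu}, $Z(\G)$ consists of Killing fields, and the elements of their intersection are parallel. Theorem \ref{main} says that Bochner's conclusions hold for these two spaces up to a number of dimensions which does not depend on the manifold. The proof is by contradiction and we do not compute $C$.

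Section \ref{section2} contains the formulas for the Ricci curvature and two lemmas on nilpotency. In Section \ref{section3}, we choose a timelike vector minimizing the size of the bracket and prove estimates which do not depend on the dimension. The main theorem is proved in Section \ref{section4}. In Section \ref{section5}, a single construction gives the examples of all three signs.

\section{Ricci curvature of nilpotent Lie algebras}\label{section2}

Let $(\G,\prs)$ be a pseudo-Euclidean nilpotent Lie algebra of dimension $n$, with bracket $\mu\in\Lambda^2\G^*\otimes\G$. We put $u^\flat=\langle u,\cdot\rangle$, and $d\xi(u,v)=-\xi([u,v])$ for $\xi\in\G^*$. Scalar products are extended to tensors so that an orthonormal basis $(e_i)$ gives orthonormal bases $e^i\otimes e_k$, $e^i\wedge e^j$ and $(e^i\wedge e^j)\otimes e_k$, with $i<j$. The Ricci curvature is (see \cite[Proposition 2.2]{BT1})
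\begin{equation}\label{ric}
2\,\ric(u,v)=\langle du^\flat,dv^\flat\rangle-\langle\ad_u,\ad_v\rangle .
\end{equation}
Throughout the paper we write $\ell=2\la$. The Einstein equation and its trace are
\begin{equation}\label{E}
\langle du^\flat,dv^\flat\rangle-\langle\ad_u,\ad_v\rangle=\ell\langle u,v\rangle,\qquad \langle\mu,\mu\rangle=-n\ell .
\end{equation}
We will use the following facts from \cite[Section 3 and Theorem 4.1]{BT1}.

\begin{pr}[\cite{BT1}]\label{BT}
Let $\G$ be a non abelian Einstein Lorentzian nilpotent Lie algebra. If $\la\neq0$, then $Z(\G)$ is nondegenerate. If $Z(\G)$ is nondegenerate, then $Z(\G)$ and $[\G,\G]^\perp$ are Euclidean.
\end{pr}

Now let $(\;,\;)$ be a Euclidean product on $\G$. We put $u^*=(u,\cdot)$. We denote by $|\cdot|$ the norm of tensors, by $\|\cdot\|$ the operator norm and by $X^T$ the transpose of an endomorphism $X$. Define nonnegative symmetric endomorphisms $P$ and $Q$ by
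\[(Pu,u)=|\ad_u|^2,\qquad (Qu,u)=|du^*|^2 .\]
By \eqref{ric}, $Q-P$ is twice the Ricci operator of $(\;,\;)$. Endomorphisms act on brackets by
$(X\cdot\mu)(u,v)=X[u,v]-[Xu,v]-[u,Xv]$, and the adjoint of the action of $X$ is the action of $X^T$. Expanding in an orthonormal basis $(x_i)$ gives
\begin{equation}\label{moment}
(X\cdot\mu,\mu)=\tr\big((Q-P)X\big),\qquad \sum_i\ad_{x_i}^T\ad_{x_i}=P,\qquad \sum_i\ad_{x_i}\ad_{x_i}^T=2Q .
\end{equation}
The first formula is the description of the Ricci operator as a moment map (see \cite{lauret,CR1}).

\begin{Le}\label{le1}
Let $\G$ be a Euclidean nilpotent Lie algebra, $\ell\in\R$ and $R=Q-P-\ell\,\Id$. Let $(x_i)$ be an orthonormal basis with $Px_i=K_ix_i$. Then
\[\sum_iK_i^2\,(Qx_i,x_i)\leq\|P\|\,\tr\big(R(2Q-P)\big).\]
\end{Le}

\begin{proof}
Put $\delta_i=\ad_{x_i}$ and $\Xi_i=\delta_i^T\cdot\mu$. Since $\delta_i\cdot\mu=0$, formula \eqref{moment} gives
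\[|\Xi_i|^2=([\delta_i,\delta_i^T]\cdot\mu,\mu)=\tr\big(R[\delta_i,\delta_i^T]\big),\qquad\text{hence}\qquad \sum_i|\Xi_i|^2=\tr\big(R(2Q-P)\big).\]
We have $\Xi_i(y,\cdot)=[\delta_i^T,\ad_y]-\ad_{\delta_i^Ty}$. The Killing form of $\G$ vanishes, so
\[\tr\big(\Xi_i(y,\cdot)\circ\ad_w\big)=\tr\big(\delta_i^T[\ad_y,\ad_w]\big)=(\ad_{x_i},\ad_{[y,w]})=K_i\,(x_i,[y,w]).\]
Square this and sum over $y$ and $w$ in an orthonormal basis. The right side gives $2K_i^2(Qx_i,x_i)$. The map $w\mapsto\ad_w$ has operator norm $\|P\|^{1/2}$, so the left side gives at most $2\|P\|\,|\Xi_i|^2$. The lemma follows by summing over $i$.
\end{proof}

The next inequality is known (see \cite{gil}). We include its short proof.

\begin{Le}\label{le2}
A nilpotent endomorphism $T$ of a Euclidean space satisfies $\|T^m\|^2\leq|T|^{2m}/m!$ for all $m\geq1$.
\end{Le}

\begin{proof}
Take an orthonormal basis in which $T$ is strictly upper triangular, and let $r_i$ be the norm of the $i$-th row. Then $(Tv)_i^2\leq r_i^2\sum_{j>i}v_j^2$. Iterating, we get
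\[|T^mv|^2\leq|v|^2\sum_{i_1<\dots<i_m}r_{i_1}^2\cdots r_{i_m}^2\leq|v|^2\,|T|^{2m}/m!.\qedhere\]
\end{proof}

\section{Some estimates on Einstein Lorentzian nilpotent Lie algebras}\label{section3}

In this section, $\G$ is a non abelian Einstein Lorentzian nilpotent Lie algebra with nondegenerate center. By Proposition \ref{BT}, no nonzero central vector is isotropic or timelike. Our aim is a uniform version of this fact (Proposition \ref{gap}).

A unit timelike vector $t$ determines the Euclidean product $(u,v)=\langle u,v\rangle+2\langle u,t\rangle\langle v,t\rangle$. Put $\h=t^\perp$. For $x,y\in\h$, write
\[[x,y]=B(x,y)+\omega(x,y)t,\qquad[t,x]=Dx+\kappa(x)t,\]
with $B(x,y)$ and $Dx$ in $\h$, and put $N(t)=|\omega|^2+|D|^2$. By \eqref{E},
\begin{equation}\label{N}
-n\ell=|B|^2+|\kappa|^2-N(t),\qquad|\mu|^2=2N(t)-n\ell .
\end{equation}

A unit vector $x\in\h$ determines the isotropic vectors $e=(x+t)/\sqrt2$ and $\bar e=(x-t)/\sqrt2$. They satisfy $\langle e,\bar e\rangle=1$ and are orthonormal for $(\;,\;)$. Put $S=\{t,x\}^\perp$. For $y,y'\in S$, write
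\begin{align*}
[e,y]&=Ay+\alpha(y)\bar e+\beta(y)e,&[y,y']&=B_0(y,y')+\nu(y,y')\bar e+\bar\nu(y,y')e,\\
[\bar e,y]&=\bar Ay+\bar\alpha(y)e+\bar\beta(y)\bar e,&[e,\bar e]&=q+c\,\bar e+\bar c\,e,
\end{align*}
where $Ay$, $\bar Ay$, $B_0(y,y')$ and $q$ lie in $S$. The Einstein equation at $(e,e)$ and at $(e,\bar e)$ reads
\begin{align}
|\nu|^2+2(\alpha,\bar\beta)-c^2&=|A|^2+2(\alpha,\beta),\label{ee}\\
|q|^2+(\nu,\bar\nu)-(A,\bar A)+c\bar c&=\ell.\label{eebar}
\end{align}
Let $X$ be the boost given by $Xe=e$, $X\bar e=-\bar e$ and $X|_S=0$. Decompose $\mu=\sum_{j=-2}^2\mu_j$ with $X\cdot\mu_j=j\mu_j$. The components of $\mu_j$ are
\[\mu_{-2}:\alpha,\qquad\mu_{-1}:A,\nu,c,\qquad\mu_0:B_0,q,\beta,\bar\beta,\qquad\mu_1:\bar A,\bar\nu,\bar c,\qquad\mu_2:\bar\alpha .\]
The squared norm of $\mu$ for the Euclidean product determined by $\cosh(s)\,t+\sinh(s)\,x$ is
\begin{equation}\label{boost}
\sum_j\exp(-2js)\,|\mu_j|^2 .
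\end{equation}
The idea of minimizing such a norm comes from real invariant theory \cite{RS}. It was applied to Lorentzian tensors in \cite{HOW}.

\begin{pr}\label{min}
The function $N$ attains its minimum on the unit timelike vectors, and this minimum is positive.
\end{pr}

\begin{proof}
Fix $t$. If $N$ is not proper, then by \eqref{N} there are unit vectors $x_k\to x$ in $\h$ and numbers $s_k\to+\infty$ for which \eqref{boost} stays bounded. Hence $\mu_{-1}=\mu_{-2}=0$ for the vector $x$. For $y\in S$ we then have $\ad_ye=-\beta(y)e$ and $e^\flat\circ\ad_y=-\bar\beta(y)e^\flat$. Since $\ad_y$ is nilpotent, $\beta=\bar\beta=0$.

Now \eqref{eebar} gives $\ell=|q|^2$. The product $\prs$ pairs $\mu_j$ only with $\mu_{-j}$, so $-n\ell=\langle\mu,\mu\rangle=|B_0|^2-|q|^2$. These two relations force $q=0$. Thus $[e,\bar e]=\bar c\,e$, and $\bar c=0$ by nilpotency. So the isotropic vector $e$ is central, which is impossible. Therefore $N$ is proper and has a minimum.

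If $N(t)=0$, then $[t,x]=\kappa(x)t$ for all $x\in\h$. By nilpotency $t$ is central, which is also impossible.
\end{proof}

From now on, $t$ is a minimum point of $N$, and we rescale the metric so that $N(t)=1$. We say that $\G$ is then \emph{normalized}. For every unit vector $x\in\h$, the derivative of \eqref{boost} vanishes at $s=0$. By \eqref{moment}, this means
\begin{equation}\label{crit}
\sum_jj\,|\mu_j|^2=0\qquad\text{and}\qquad\big((Q-P)t,x\big)=0 .
\end{equation}
When $\la<0$, the norm $|\mu|$ is not controlled by $N$. The next proposition replaces such a control.

\begin{pr}\label{spec}
Let $\G$ be normalized. Then $\|P\|\leq18$ and $\|Q\|\leq25$. Moreover, if $\e>0$ and $|\ell|\leq\e/2$, there is a subspace $W\subset\h$ of codimension at most $m(\e)=10800\,\e^{-3}+6\,\e^{-1}$ in $\h$ such that
\[|\ad_y|^2+|dy^\flat|^2\leq4\e|y|^2\qquad\text{for all }y\in W.\]
\end{pr}

\begin{proof}
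Put $R=Q-P-\ell\,\Id$. The Einstein equation at $(t,t)$ is $|D|^2-|\omega|^2=\ell$. Hence $|\ell|\leq1$ and $(Rt,t)=-2\ell$. For $x\in\h$, we have $(Rt,x)=0$ by \eqref{crit}, and
\[|dx^*|^2=\langle dx^\flat,dx^\flat\rangle+2|D^Tx|^2,\qquad|\ad_x|^2=\langle\ad_x,\ad_x\rangle+2|i_x\omega|^2+2|Dx|^2 .\]
By \eqref{E}, $(Rx,x)=2|D^Tx|^2-2|i_x\omega|^2-2|Dx|^2$. So the trace norm of $R$ is at most $2|\ell|+4|D|^2+4|\omega|^2\leq6$. In particular $\|Q-P\|\leq7$.

Put $K=\|P\|$. Lemma \ref{le1} gives
\begin{equation}\label{cubic}
\sum_iK_i^2\big(K_i+\ell+(Rx_i,x_i)\big)\leq6K(K+14),
\end{equation}
and every term of the sum is nonnegative. Keeping only the largest eigenvalue, we get $K(K-7)\leq6(K+14)$. Hence $K\leq18$ and $\|Q\|\leq25$.

Suppose now that $|\ell|\leq\e/2$, and let $I=\{i:K_i\geq\e\}$. Keeping only the indices of $I$ in \eqref{cubic}, we get
\[\tfrac12\e^3\,\#I\leq6K(K+14)+6K^2\leq5400 .\]
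Also, $R$ has at most $6/\e$ eigenvalues which are $\geq\e$. Let $W$ consist of the vectors of $\h$ which are $(\;,\;)$-orthogonal to all eigenvectors of $P$ and of $R$ with eigenvalue $\geq\e$. For a unit vector $y\in W$, we have $(Py,y)\leq\e$ and $(Qy,y)\leq5\e/2$.
\end{proof}

\begin{pr}\label{gap}
Let $(\G_k)$ be a sequence of normalized Lie algebras with $\dim\G_k\to\infty$ and $\ell_k\to0$. Let $x_k\in\h_k$ satisfy $\limsup|x_k|\leq1$. Then neither $|\ad_{t_k+x_k}|$ nor $|d(t_k+x_k)^\flat|$ tends to $0$.
\end{pr}

\begin{proof}
We drop the index $k$, and we suppose that one of the two quantities tends to $0$.

We first reduce to the case $|x|=1$. Apply Proposition \ref{spec} with $\e$ tending to $0$ slowly enough. It gives unit vectors $y\in\h$, orthogonal to $x$, with $|\ad_y|+|dy^\flat|\to0$. Replace $x$ by $x+(1-|x|^2)^{1/2}y$ if $|x|\leq1$, and by $x/|x|$ otherwise. Since $P$ and $Q$ are bounded, our assumption is preserved. With the notation above, it says that $|\ad_e|\to0$ or $|de^\flat|\to0$.

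The forms $\beta$ and $\bar\beta$ are bounded because $\|P\|\leq18$. If $|\ad_e|\to0$, then $A$, $\alpha$ and $c$ tend to $0$, and \eqref{ee} gives $\nu\to0$. If $|de^\flat|\to0$, then $\nu$, $\alpha$ and $c$ tend to $0$, and \eqref{ee} gives $A\to0$. In both cases $\mu_{-1}$ and $\mu_{-2}$ tend to $0$. By \eqref{crit}, so do $\mu_1$ and $\mu_2$. Then \eqref{eebar} gives $q\to0$.

Choose a unit vector $y\in S$ with $\beta(y)=-|\beta|$. Then $\ad_ye=|\beta|e+o(1)$ and $|\ad_y|^2\leq18$. For each fixed $m$, it follows that $\ad_y^me=|\beta|^me+o(1)$. By Lemma \ref{le2},
\[\limsup|\beta|^{2}\leq18\,(m!)^{-1/m}.\]
As $m$ is arbitrary, $\beta\to0$. The same argument with $\bar e$ gives $\bar\beta\to0$.

So every component of $\mu$ other than $B_0$ tends to $0$. Since $t$ is orthogonal to $S$, this implies $N(t)\to0$, whereas $N(t)=1$.
\end{proof}

\section{The generators and the center of Einstein Lorentzian nilpotent Lie algebras}\label{section4}

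We can now prove our main result.

\begin{theo}\label{main}
There is a constant $C$ with the following property. Let $\G$ be a non abelian Lorentzian nilpotent Lie algebra with $\Ri=\la\Id$, such that $Z(\G)$ is nondegenerate and $Z(\G)\cap[\G,\G]^\perp=\{0\}$.
\begin{enumerate}
\item[$(i)$] If $\la\leq0$, then $\dim Z(\G)\leq C$.
\item[$(ii)$] If $\la\geq0$, then $\dim\G/[\G,\G]\leq C$.
\end{enumerate}
When $\la\neq0$, the two assumptions on $Z(\G)$ hold automatically.
\end{theo}

\begin{proof}
The last assertion follows from Proposition \ref{BT} and from the fact that $\ric$ vanishes on $Z(\G)\cap[\G,\G]^\perp$. For each of the two bounds, we suppose that there is a sequence of normalized Lie algebras violating it, and we contradict Proposition \ref{gap}. We drop the index of the sequence.

$(i)$ Suppose that $\ell\leq0$ and $\dim Z(\G)\to\infty$. Then the dimension of $Z'=Z(\G)\cap\h$ also tends to infinity. For $z\in Z'$, write the closed 2-form $F=dz^\flat$ as
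\[F=t^*\wedge E^*+F_\h,\qquad E=-D^Tz\in\h,\qquad i_tF_\h=0 .\]
Since $\ad_z=0$, the Einstein equation at $(z,z)$ is
\begin{equation}\label{center}
|F_\h|^2-|E|^2=\ell|z|^2\leq0 .
\end{equation}
In particular $|\ell|\,|z|^2\leq|D^Tz|^2$. Summing over an orthonormal basis of $Z'$ gives $|\ell|\dim Z'\leq1$, so $\ell\to0$. If $E=0$, then $F=0$ by \eqref{center}, so $z\in[\G,\G]^\perp$ and $z=0$. Thus $z\mapsto E$ is injective.

Let $\e\to0$ so slowly that $|\ell|\leq\e/2$ and $m(\e)<\dim Z'$, and take $W$ from Proposition \ref{spec}. We can choose $z$ so that $E$ is a unit vector of $W$. Then $|\ad_E|\to0$, and $|F|^2\leq2$ by \eqref{center}. Since $F$ is closed, Cartan's formula gives
\[d(i_EF)=-F(\ad_E\,\cdot,\cdot)-F(\cdot,\ad_E\,\cdot)\longrightarrow0 .\]
But $i_EF=(t+x)^\flat$, where $x\in\h$ is defined by $x^\flat=i_EF_\h$, and $|x|\leq|F_\h|\leq1$. This contradicts Proposition \ref{gap}.

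$(ii)$ Suppose that $\ell\geq0$ and that the dimension of the Euclidean subspace $V=[\G,\G]^\perp$ tends to infinity. By \eqref{N}, $n\ell\leq1$, so $\ell\to0$. For $u\in V$, write the derivation $\delta=\ad_u$ as
\[\delta t=\delta_0t+v,\qquad\delta y=\delta_\h y+(\eta,y)t\quad(y\in\h),\]
with $v,\eta\in\h$ and $\delta_\h\in\mathrm{End}(\h)$. Since $du^\flat=0$, the Einstein equation at $(u,u)$ gives $\langle\delta,\delta\rangle=-\ell\langle u,u\rangle\leq0$, that is,
\begin{equation}\label{gen}
\delta_0^2+|\delta_\h|^2\leq|\eta|^2+|v|^2 .
\end{equation}
If $\eta=v=0$, then $u$ is central, so $u=0$. Thus $u\mapsto(\eta,v)\in\h\times\h$ is injective.

Let $\e\to0$ so slowly that $\ell\leq\e/2$ and $2m(\e)<\dim V$, and take $W$ from Proposition \ref{spec}. We can choose $u$ so that $\eta,v\in W$ and $|\eta|^2+|v|^2=1$. Then $|\delta|^2\leq2$. Since $\delta$ is a derivation,
\[\ad_{\delta\eta}=[\delta,\ad_\eta]\longrightarrow0,\qquad d(\delta^Tv)^*=dv^*(\delta\,\cdot,\cdot)+dv^*(\cdot,\delta\,\cdot)\longrightarrow0 .\]
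Here $\delta\eta=|\eta|^2t+\delta_\h\eta$ and $\delta^Tv=|v|^2t+\delta_\h^Tv$. Let $\pi$ be the orthogonal projection of $\h$ with kernel $W$. The components of these two vectors along $W$ are bounded, so they can be discarded. Using $t^*=-t^\flat$, we obtain
\begin{equation}\label{two}
\ad_{|\eta|^2t+\pi\delta_\h\eta}\longrightarrow0,\qquad d\big(|v|^2t-\pi\delta_\h^Tv\big)^\flat\longrightarrow0 .
\end{equation}
Put $a=|\pi\delta_\h(1-\pi)|$ and $b=|(1-\pi)\delta_\h\pi|$. Since $\eta,v\in W$, and by \eqref{gen},
\[|\pi\delta_\h\eta|\leq a|\eta|,\qquad|\pi\delta_\h^Tv|\leq b|v|,\qquad a^2+b^2\leq|\eta|^2+|v|^2=1 .\]
Pass to a subsequence along which $a$, $b$, $|\eta|$ and $|v|$ converge. By the last inequality, at least one of the following holds:
\[\lim|\eta|>0\ \text{ and }\ \lim a\leq\lim|\eta|,\qquad\text{or}\qquad\lim|v|>0\ \text{ and }\ \lim b\leq\lim|v| .\]
In the first case, divide the first relation of \eqref{two} by $|\eta|^2$. In the second case, divide the second relation by $|v|^2$. Either way we contradict Proposition \ref{gap}.
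\end{proof}

An $s$-step nilpotent Lie algebra with at most $C$ generators has dimension at most $C+C^2+\dots+C^s$. Combining this with \cite[Theorem 4.1]{BT1}, we get the following description.

\begin{co}\label{step}
Let $\G$ be a non abelian Einstein Lorentzian $s$-step nilpotent Lie algebra with $\la\geq0$. Then one of the following holds.
\begin{enumerate}
\item $Z(\G)$ is degenerate, and $\G$ is a Ricci-flat double extension of an abelian Euclidean Lie algebra.
\item $\G$ is the orthogonal direct sum of an abelian Euclidean Lie algebra and of an Einstein Lorentzian Lie algebra of dimension at most $C+C^2+\dots+C^s$.
\end{enumerate}
\end{co}

\begin{rem}
Theorem \ref{main} fails for degenerate centers. The Ricci-flat 2-step Lie algebras of \cite{guediri} include examples without Euclidean factor having arbitrarily many generators and an arbitrarily large center.
\end{rem}

\section{Construction of Einstein Lorentzian nilpotent Lie algebras with nondegenerate center}\label{section5}

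We define a Lie algebra by the differentials $de^k$ of a dual basis, the Jacobi identity being $d^2=0$. A basis vector and its dual form are denoted by the same letter. Recall that the basis is \emph{nice} if no monomial $e^i\wedge e^j$ occurs in two differentials and no letter occurs twice in the same differential. For a nice orthonormal basis, the center is spanned by basis vectors and, by \eqref{ric}, $\Ri$ is diagonal (see \cite{LW,CR2}). More precisely, a term $\gamma\,e^i\wedge e^j$ of $de^k$ adds $\pm\gamma^2$ to the eigenvalue of $2\Ri$ at $e_k$, and subtracts the same amount at $e_i$ and at $e_j$. In the Lorentzian case, the sign is $-$ exactly when one of $e_i,e_j,e_k$ is timelike.

Fix $j\geq1$. Consider an orthonormal basis
\[a_1,a_2,b_1,b_2,u,t,w,v_1,\dots,v_j,z_1,z_2\]
in which $t$ is the only timelike vector. Put $v_0=u$ and
\begin{equation}\label{core}
\begin{aligned}
&da_1=da_2=db_1=db_2=0,\qquad du=\sqrt h\,a_1\wedge a_2,\qquad dw=\sqrt r\,a_1\wedge b_1,\\
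&dt=\sqrt{p_1}\,a_1\wedge b_2+\sqrt{p_2}\,a_2\wedge b_1,\qquad dv_{i+1}=\sqrt{y-i\ell}\;a_1\wedge v_i\quad(0\leq i<j),\\
&dz_1=\sqrt{q_1}\,a_1\wedge t+\sqrt{c_1}\,u\wedge b_1+\sqrt x\,a_2\wedge b_2,\\
&dz_2=\sqrt{q_2}\,a_2\wedge t-\sqrt{c_2}\,u\wedge b_2+\sqrt{y-j\ell}\;a_1\wedge v_j+\sqrt{r-\ell}\;b_1\wedge w .
\end{aligned}
\end{equation}
This basis is nice. The next proposition makes \eqref{core} Einstein up to prescribed errors at the $b_i$ and the $z_i$. These errors will then be cancelled by attaching Euclidean Lie algebras.

\begin{pr}\label{prcore}
Let $|\ell|\leq1$ and $T_1,T_2,f_1,f_2\geq0$. Suppose that $r>2$, $y>j$ and $x\geq y+2$ satisfy
\begin{equation}\label{lin}
\begin{aligned}
(3-j)r&=jT_1+(j+1)T_2-(j+3)f_1-(j+4)f_2+\tfrac12(j^2+17j+40)\ell,\\
y&=r+(j+5)\ell+T_1+T_2-f_1-f_2,\\
x&=3r-(j+4)\ell+T_1+f_2 .
\end{aligned}
\end{equation}
Then there are positive numbers $h,c_i,p_i,q_i$ for which \eqref{core} defines a nilpotent Lie algebra $\cc$ such that $2\Ri$ has eigenvalue $\ell+T_i$ at $b_i$, eigenvalue $\ell-f_i$ at $z_i$, and eigenvalue $\ell$ at the other basis vectors.
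\end{pr}

\begin{proof}
The eigenvalue of $2\Ri$ is $\ell$ at $w$ and at $v_1,\dots,v_j$. The remaining eigenvalues are
\[
\begin{array}{llll}
b_1:&p_2-c_1-2r+\ell,&b_2:&p_1-c_2-x,\\
z_1:&c_1+x-q_1,&z_2:&c_2+y+r-(j+1)\ell-q_2,\\
u:&h-c_1-c_2-y,&t:&q_1+q_2-p_1-p_2,\\
a_2:&p_2+q_2-h-x,\qquad&a_1:&p_1+q_1-h-r-(j+1)y+\tfrac12j(j+1)\ell .
\end{array}
\]
Define the positive numbers
\[\bar p_1=x+\ell+T_2,\quad\bar p_2=2r+T_1,\quad\bar q_1=x-\ell+f_1,\quad\bar q_2=y+r-(j+2)\ell+f_2 .\]
For $c_1,c_2>0$, put
\[p_1=c_2+\bar p_1,\quad p_2=c_1+\bar p_2,\quad q_1=c_1+\bar q_1,\quad q_2=c_2+\bar q_2,\quad h=c_1+c_2+y+\ell .\]
Then the eigenvalues at $b_1,b_2,z_1,z_2,u$ have the required values. The eigenvalues at $t,a_2,a_1$ do not depend on $c_1,c_2$. Those at $t$ and $a_2$ equal $\ell$ by the second and third equations of \eqref{lin}. After substituting $x$ and $y$, the one at $a_1$ equals $\ell$ by the first equation.

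The condition $d^2=0$ is automatic except on $z_1$ and $z_2$, where it reads $hc_1=q_1p_2$ and $hc_2=q_2p_1$. Put $\sigma_1=\bar q_1+\bar p_2-y-\ell$ and $\sigma_2=\bar q_2+\bar p_1-y-\ell$. These are positive because $x\geq y+2$. The two conditions become
\begin{equation}\label{jac}
c_1(c_2-\sigma_1)=\bar q_1\bar p_2,\qquad c_2(c_1-\sigma_2)=\bar q_2\bar p_1 .
\end{equation}
The equation $(M-\bar q_1\bar p_2)(M-\bar q_2\bar p_1)=\sigma_1\sigma_2M$ has a root $M$ larger than both $\bar q_1\bar p_2$ and $\bar q_2\bar p_1$. Then $c_1=(M-\bar q_1\bar p_2)/\sigma_1$ and $c_2=(M-\bar q_2\bar p_1)/\sigma_2$ are positive and solve \eqref{jac}. Finally, $\cc$ is nilpotent because each differential involves only earlier basis elements.
\end{proof}

We will use the following consequence of \eqref{ric}. Suppose that a bracket is a sum $\mu'+\mu''$, and that $\langle d'\xi,d''\xi'\rangle=0$ and $\langle\ad'_U,\ad''_{U'}\rangle=0$ for all forms $\xi,\xi'$ and all vectors $U,U'$. Then its Ricci operator is the sum of those of $\mu'$ and $\mu''$.

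For positive scalar curvature we need two lemmas. A \emph{Carnot algebra} is a graded Lie algebra $\kk=\kk_1\oplus\dots\oplus\kk_s$ generated by $\kk_1$.

\begin{Le}\label{tail}
Every non abelian Carnot algebra $\kk$ has a Euclidean product, for which the $\kk_i$ are mutually orthogonal, such that $2\Ri=\Id$ on $[\kk,\kk]$ and $\ric\leq0$ on $\kk_1$.
\end{Le}

\begin{proof}
Fix a Euclidean product on $\kk_1$. Fix also a basis of $[\kk,\kk]$ made of iterated brackets of unit vectors of $\kk_1$. Consider the Euclidean products which extend the given one and make the $\kk_i$ orthogonal. For such a product, let $G$ be the Gram matrix of our basis, and put $\Phi=|\mu|^2-\log\det G$.

The entries of $G$ are at most $(1+|\mu|)^{2s}$ in absolute value. So on a sublevel set of $\Phi$, both $|\mu|$ and $G$ are bounded, and $\det G$ is bounded away from zero. Hence $\Phi$ has a minimum. At this minimum, \eqref{moment} gives $\tr((Q-P)X)=\tr X$ for every symmetric $X$ which preserves the grading and vanishes on $\kk_1$. Since $P$ and $Q$ preserve the grading, $2\Ri=Q-P$ is the identity on $[\kk,\kk]$. On $\kk_1$ we have $Q=0$.
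\end{proof}

\begin{Le}\label{embed}
Every nilpotent Lie algebra embeds in a non abelian Carnot algebra with two generators.
\end{Le}

\begin{proof}
By Birkhoff's theorem \cite{birkhoff}, it suffices to embed the strictly upper triangular matrices of size $m\geq3$. In $\mathfrak{gl}(2m-1,\R)$, let $Y=\sum_iE_{i,i+1}$, and let $X$ be a diagonal matrix with $[X,E_{i,i+1}]=iE_{i,i+1}$. Put $\rho_i=i/(i+1)$ and $L=4m$. For $0\leq a\leq L$,
\[[\ad_X^aY,\ad_X^{L-a}Y]=\sum_i\big((i+1)^L\rho_i^a-i^L\rho_i^{-a}\big)E_{i,i+2}.\]
By Vandermonde's determinant, the functions $a\mapsto\rho_i^{\pm a}$ are linearly independent on $\{0,\dots,L\}$. So these brackets, which have length $L+2$, span all the $E_{i,i+2}$.

Let $\kk$ be the subalgebra of $\mathfrak{gl}(2m-1,\R)\otimes\R[\tau]/(\tau^{m(L+2)})$ generated by $\tau X$ and $\tau Y$. It is a Carnot algebra, graded by the powers of $\tau$, and it contains every $\tau^{L+2}E_{i,i+2}$. The required embedding is $E_{i,k}\mapsto\tau^{(L+2)(k-i)}E_{2i-1,2k-1}$.
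\end{proof}

\begin{theo}\label{positive}
Let $\kk$ be a non abelian Carnot algebra with two generators. There is an Einstein Lorentzian nilpotent Lie algebra $\G$, with $\la>0$, four generators and dimension $\dim\kk+8$, of which $\kk$ is both a subalgebra and a quotient. Consequently:
\begin{enumerate}
\item[$(i)$] every nilpotent Lie algebra embeds in an Einstein Lorentzian nilpotent Lie algebra with $\la>0$;
\item[$(ii)$] the dimension of the center is unbounded when $\la>0$.
\end{enumerate}
\end{theo}

\begin{proof}
Give $\kk$ the product of Lemma \ref{tail}. Choose an orthonormal basis $(b_1,b_2)$ of $\kk_1$ with $2\Ri(b_i)=-T_ib_i$, where $T_i\geq0$. Take $j=1$, $\ell=1$ and $f_1=f_2=0$ in \eqref{lin}. Then
\[r=\tfrac12(T_1+2T_2+29),\qquad y=r+T_1+T_2+6,\qquad x-y=T_1+T_2+18,\]
so Proposition \ref{prcore} gives a Lie algebra $\cc$.

Let $\G$ be the orthogonal sum $\cc\oplus[\kk,\kk]$. Define $d$ on $\cc^*$ as in $\cc$, and on $[\kk,\kk]^*$ as in $\kk$, the letters $b_1,b_2$ being common to both. This is a nilpotent Lie algebra generated by $a_1,a_2,b_1,b_2$. Since $b_1\wedge b_2$ does not occur in \eqref{core}, $\kk$ is a subalgebra and a quotient of $\G$. For the same reason, the differentials coming from $\cc$ are orthogonal to those coming from $\kk$. The two brackets also take their values in orthogonal subspaces. So the Ricci operators add up, and $2\Ri=\Id$.

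Assertion $(i)$ follows from Lemma \ref{embed}. For $(ii)$, note that the last layer of $\kk$ is central in $\G$, and take for $\kk$ a free nilpotent Lie algebra of large step.
\end{proof}

\begin{theo}\label{negative}
Let $n\geq13$, and write $n=9+j+3k$ with $j\in\{4,5,6\}$ and $k\geq0$. There are Einstein Lorentzian $(j+3)$-step nilpotent Lie algebras of dimension $n$ with $\la<0$, with $2k+4$ generators and with a center of dimension $2$. Their brackets include a manifold of dimension $(k^3-k)/6$.
\end{theo}

\begin{proof}
Take $\ell=-1$, $T_1=T_2=0$ and $f_1=f_2=f=2k/3$ in \eqref{lin}. Then
\[y=\frac{70+13j-j^2+26f}{2(j-3)}>j,\qquad r=y+j+5+2f,\qquad x=3r+j+4+f,\]
so Proposition \ref{prcore} gives a Lie algebra $\cc$. Let $(\gamma_{ilm})$ be a totally symmetric tensor on $\R^k$ such that
\begin{equation}\label{iso}
\sum_{l,m}\gamma_{ilm}\gamma_{i'lm}=\tfrac13\delta_{ii'} .
\end{equation}
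Add to $\cc$ orthonormal spacelike vectors $\xi_i,\eta_i,\zeta_i$, for $1\leq i\leq k$, with
\[d\xi_i=d\eta_i=0,\qquad d\zeta_m=\sum_{i,l}\gamma_{ilm}\,\xi_i\wedge\eta_l .\]
Add $\sqrt{2/3}\,\sum_i\xi_i\wedge\zeta_i$ to $dz_1$, and add $\sqrt{2/3}\,\sum_i\eta_i\wedge\zeta_i$ to $dz_2$. These two forms are closed because $\gamma$ is symmetric. So we obtain a nilpotent Lie algebra.

By \eqref{ric} and \eqref{iso}, the new terms have a diagonal Ricci operator. The eigenvalues of its double are $-\frac13-\frac23$ at $\xi_i$ and $\eta_i$, $\frac13-\frac43$ at $\zeta_i$, and $f$ at $z_1$ and $z_2$. The new monomials involve only new letters, so the Ricci operators add up and $2\Ri=-\Id$. The generators are the $a_i,b_i,\xi_i,\eta_i$, and the center is spanned by $z_1,z_2$. The longest nonzero bracket is $\ad_{a_1}^{j+2}a_2$.

One solution of \eqref{iso} is $\gamma_{iii}=1/\sqrt3$, with all other entries zero. At this point, the differential of the left side of \eqref{iso} is $\dot\gamma\mapsto(\dot\gamma_{iii'}+\dot\gamma_{ii'i'})/\sqrt3$, which is onto the symmetric matrices. So the nearby solutions form a manifold of dimension $\binom{k+2}3-\binom{k+1}2=(k^3-k)/6$.
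\end{proof}

An isomorphism class of brackets has dimension at most $n^2$. So these Lie algebras depend on $n^3/162-O(n^2)$ parameters up to isomorphism. They also show that Corollary \ref{step} fails for $\la<0$.

\begin{theo}\label{flat}
For every $k\geq2$, there is a reduced Ricci-flat Lorentzian nilpotent Lie algebra of dimension $2k+10$ and step at least $2k+3$, whose center is nondegenerate of dimension $2$.
\end{theo}

\begin{proof}
Take $j=1$, $\ell=0$, $T_1=2$, $T_2=2k+1$, $f_1=0$ and $f_2=1$ in \eqref{lin}. Then $r=2k-\frac12$, $y=4k+\frac32$ and $x=6k+\frac32$, so Proposition \ref{prcore} gives a Lie algebra $\cc$.

For $s\in(0,1]$, define positive numbers $\theta_i$ and $S_i$ by
\[\theta_0=r+s,\quad S_0=s,\quad\theta_{i+1}=\frac{\theta_iS_i}{\max(1,2-S_i)},\quad S_{i+1}=S_i+\theta_{i+1}\qquad(0\leq i<k).\]
The number $S_k$ is continuous in $s$. It tends to $0$ with $s$ and exceeds $1$ at $s=1$. Choose $s$ so that $S_k=1$. Put $\alpha_i=2-S_i$ and $\alpha_{2k-i}=S_i$ for $0\leq i\leq k$. Then $\theta_{i+1}\alpha_i=\theta_i\alpha_{2k-i}$ for $0\leq i<k$.

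Add to $\cc$ orthonormal spacelike vectors $w_1,\dots,w_{2k}$, and put $w_0=b_1$ and $w_{2k+1}=w$. Set $dw_{i+1}=\sqrt{\alpha_i}\,b_2\wedge w_i$ for $0\leq i<2k$, and add $\sqrt{\alpha_{2k}}\,b_2\wedge w_{2k}$ to $dw$. In $dz_2$, replace the term $\sqrt r\,b_1\wedge w$ by
\[\sum_{i=0}^k(-1)^i\sqrt{\theta_i}\;w_i\wedge w_{2k+1-i}.\]
The relations $\theta_{i+1}\alpha_i=\theta_i\alpha_{2k-i}$ say exactly that this form is closed. So we obtain a nilpotent Lie algebra, and the basis is still nice.

For $1\leq i\leq k$, the eigenvalue of $2\Ri$ at $w_i$ and at $w_{2k+1-i}$ is $S_i-S_{i-1}-\theta_i=0$. The eigenvalue at $w$ changes by $\alpha_{2k}-s=0$. The one at $b_1$ changes by $-\alpha_0-s=-T_1$, the one at $b_2$ by $-\sum_i\alpha_i=-T_2$, and the one at $z_2$ by $S_k=f_2$. Hence $\Ri=0$. The center is spanned by $z_1,z_2$, and it lies in the derived ideal. Finally, $[b_1,\ad_{b_2}^{2k+1}b_1]\neq0$.
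\end{proof}

\begin{exem}
{\rm The smallest Lie algebra of Theorem \ref{negative} has dimension 13 and satisfies $\Ri=-\frac12\Id$. It is given by \eqref{core} with $j=4$, $\ell=-1$, $r=62$, $y=53$, $x=194$ and
\[h=c_1+c_2+52,\quad p_1=c_2+193,\quad p_2=c_1+124,\quad q_1=c_1+195,\quad q_2=c_2+121,\]
where $(c_1,c_2)$ is the positive solution of $c_1(c_2-267)=24180$ and $c_2(c_1-262)=23353$.

This Lie algebra has no nonzero diagonal derivation, and its 15 coefficients are subject to two multiplicative Jacobi relations. So a rescaling of the 13 basis vectors makes all the coefficients equal to $\pm1$. By Malcev's criterion, the corresponding Lie group has a lattice. The quotient is a compact Einstein Lorentzian nilmanifold with negative scalar curvature.}
\end{exem}

\end{document}
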